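\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr{A}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ch}{{\mathbb{C}^\hbar}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}_{\mathrm{coh}}}
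\newcommand{\Dloc}{\mathrm{D}_{K}}
\newcommand{\Mloc}{\mathrm{Mod}_{K}}
\DeclareMathOperator{\gr}{gr_\hbar}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fHom}{\mathscr{H}om}
\DeclareMathOperator{\fExt}{\mathscr{E}xt}
\DeclareMathOperator{\fEnd}{\mathscr{E}nd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title{Reconstruction theorems for DQ-modules on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Bondal--Orlov theorem for DQ-modules with the deformation parameter inverted. For any quantization of any Fano manifold, the derived category over $\CC((\hbar))$ determines the noncommutative anticanonical algebra, up to the choice of a line bundle. We deduce that the derived category of the canonical quantization is a complete invariant of a Poisson Fano manifold whose underlying manifold is polystable. This covers all Poisson structures on projective spaces, on flag varieties, and on K\"ahler--Einstein Fano manifolds with finite or semisimple automorphism group. In contrast with the commutative case, the equivalences themselves need not be standard: some quantizations of $\PP^3$ have infinitely many independent spherical twists.
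\end{abstract}

\tableofcontents

\section{Introduction}

A theorem of Bondal and Orlov \cite{BO} asserts that a Fano manifold is determined by its derived category of coherent sheaves. Their proof has two parts. They first single out the points and the line bundles by means of the Serre functor. They then recover the manifold from the ring
\[
R(X)=\bigoplus_{m\geq 0}H^0(X,K_X^{-m}).
\]

A Poisson structure $\pi$ on $X$ deforms this category. By the work of Kontsevich \cite{Ko} and Yekutieli \cite{Ye}, it has a canonical quantization $\A_{X,\pi}$, which is a DQ-algebroid over $\Ch=\CC[[\hbar]]$. Kashiwara and Schapira \cite{KS} developed the theory of modules over such algebroids. Gepner and Petit \cite{GP} ask how far the resulting derived categories can serve as invariants of Poisson varieties. They show that an equivalence over $\Ch$ is an integral transform, and so reduces modulo $\hbar$ to an equivalence between the underlying varieties. They also point out that the Poisson geometry is reflected in the theory over
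\[
K=\CC((\hbar)),
\]
where this reduction is no longer available, and they leave that case open.

We answer their question over $K$ for a large class of Fano manifolds. Write $\Dloc(\A_X)$ for the bounded derived category of coherent $\A_X$-modules with $\hbar$ inverted. If $X$ and $Y$ are polystable Fano manifolds and $\pi_X,\pi_Y$ are arbitrary Poisson structures, we prove that
\[
\Dloc(\A_{X,\pi_X})\simeq\Dloc(\A_{Y,\pi_Y})\quad\Longleftrightarrow\quad (X,\pi_X)\simeq(Y,\pi_Y)
\]
(Theorem \ref{thm:poisson} and Corollary \ref{cor:complete}). On the left we allow any $K$-linear equivalence of triangulated categories, with no assumption that it has a kernel. Polystability is that of Hilbert points in geometric invariant theory. It holds for flag varieties, and for K\"ahler--Einstein Fano manifolds with finite or semisimple automorphism group. When the pairs $(X,\pi_X)$ and $(Y,\pi_Y)$ are polystable, the direct implication holds for all their quantizations, canonical or not.

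The main step needs no stability. For arbitrary DQ-algebroids on arbitrary Fano manifolds, we show that the categories $\Dloc$ are equivalent exactly when suitable noncommutative analogues of $R(X)$ and $R(Y)$ are isomorphic over $K$ (Theorem \ref{thm:BO}). Some hypothesis is needed to go from there to the Poisson variety (Remark \ref{rem:sharp}). We do not know whether stability can be dropped for canonical quantizations.

The method of \cite{BO} does not apply here. A point at which $\pi$ is nonzero supports no nonzero object of $\Dloc(\A_X)$. Moreover, line bundles cannot be characterized inside this category: already on a quantization of $\PP^3$, an autoequivalence can send a line bundle to a complex with two nonzero cohomology objects (Theorem \ref{thm:spherical}). We use the Serre functor only to show that equivalences preserve the rank. The reflexive hull of the image of a line bundle then gives an inequality between the Hilbert functions of $X$ and $Y$. By symmetry it is an equality, and the case of equality yields an isomorphism of anticanonical algebras. We are left with two lattices in one $K$-algebra, which we compare by invariant theory.

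Noncommutative projective planes were studied from the derived point of view by Bondal and Polishchuk \cite{BP}, and by invariant theory in \cite{AOU}. Mizuno \cite{Mi} states a Bondal--Orlov theorem for noncommutative projective schemes whose conclusion is an equivalence of abelian categories, as in (1)$\Rightarrow$(2) of Theorem \ref{thm:BO}; we do not use it. Our graded algebras are instances of the construction of Artin and Zhang \cite{AZ}, and anticanonical algebras also appear in the work of Loginov and Orlov \cite{LO}. The category $\Dloc$ is the analogue of the categorical general fibre of \cite{HMS}. The use of stability to compare two special fibres is classical; see \cite{BX} for commutative Fano varieties. A notion of K-stability for Poisson manifolds was introduced in \cite{APS}.

In Section \ref{sec:generic} we recall what we need about DQ-modules and prove that the rank is a derived invariant. Section \ref{sec:algebras} reconstructs the anticanonical algebra and Section \ref{sec:poisson} the Poisson variety. Section \ref{sec:spherical} constructs non-standard autoequivalences. An appendix gives examples of polystable manifolds.

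\section{DQ-modules over \texorpdfstring{$\CC((\hbar))$}{C((h))}}\label{sec:generic}

\subsection{DQ-modules on a Fano manifold}

Let $X$ be a connected complex Fano manifold of dimension $n\geq1$, with the Zariski topology, and put $L=K_X^{-1}$. Let $\A_X$ be a DQ-algebroid on $X$. It induces a Poisson structure $\pi_X$ by $\{f,g\}=\hbar^{-1}[f,g]\bmod\hbar$. We fix an identification of its reduction with $\OO_X$ and write $\gr$ for derived reduction modulo $\hbar$. We use the following results of \cite[Chapters 1--3]{KS}. For duality in the algebraic setting see also \cite{Ch} and \cite[\S3.1]{GP}.

\begin{enumerate}
\item[(a)] The algebroid $\A_X$ is Noetherian, its stalks are local rings, and Nakayama's lemma holds for coherent modules. An $\hbar$-complete module without $\hbar$-torsion is coherent if its reduction is.
\item[(b)] For $\E,\F\in\Db(\A_X)$, the complex $\RHom(\E,\F)$ is perfect over $\Ch$, and its reduction is $\RHom(\gr\E,\gr\F)$.
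\item[(c)] There is an invertible bimodule with reduction $L$ such that the functor $\tau$ of tensoring with it satisfies $\RHom(\E,\F)^\vee\simeq\RHom(\F,\tau^{-1}\E[n])$, naturally in $\E$ and $\F$.
\end{enumerate}

A \emph{line bundle over} $\A_X$ is a locally free module of rank one. On an open set $U$, the obstructions to lifting a line bundle from one order in $\hbar$ to the next lie in $H^2(U,\OO_U)$, and the obstructions to lifting an isomorphism lie in $H^1(U,\OO_U)$. Hence every line bundle on $X$ lifts to $\A_X$, uniquely up to isomorphism. Passing to the endomorphisms of such a lift, we may assume that $\A_X$ is a sheaf of algebras.

\begin{definition}
The category $\Dloc(\A_X)$ has the objects of $\Db(\A_X)$ and the morphism spaces
\[
\Hom_K(\E,\F)=\Hom(\E,\F)\otimes_{\Ch}K.
\]
The category $\Mloc(\A_X)$ is obtained in the same way from coherent modules.
\end{definition}

Thus $\Dloc(\A_X)$ is the Verdier quotient of $\Db(\A_X)$ by the objects of $\hbar$-torsion. It has a bounded t-structure with heart $\Mloc(\A_X)$, and its Serre functor is $\tau^{-1}[n]$. The $\hbar$-torsion of a coherent module is killed by a power of $\hbar$, so each object of the heart is represented by a module without $\hbar$-torsion. Equivalences between the categories $\Dloc$ are always assumed to be exact and $K$-linear.

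\subsection{The rank}

The \emph{rank} of a coherent module $\M$ is the rank of the class of $\gr\M$ in $K_0(X)$. It is additive and nonnegative. On a dense open set, $\M$ modulo its $\hbar$-torsion is free of this rank. For a complex we put
\[
\rk\E=\sum_i\rk H^i(\E),
\]
without signs. A morphism whose cone has rank zero has source and target of the same rank.

\begin{lemma}\label{lem:serre}
Let $\N$ be a line bundle over $\A_X$ and $\M$ a coherent module without $\hbar$-torsion. For $m\gg0$ the following hold.
\begin{enumerate}
\item[(1)] $\Ext^j(\tau^{-m}\N,\M)=0$ for $j>0$, and $\Hom(\tau^{-m}\N,\M)$ is free with reduction $\Hom(\gr\N,\gr\M\otimes L^m)$.
\item[(2)] $\M$ is a quotient of a finite sum of copies of $\tau^{-m}\N$, and there is a morphism $(\tau^{-m}\N)^{\oplus\rk\M}\to\M$ whose cone has rank zero.
\end{enumerate}
Moreover, for $\E\in\Dloc(\A_X)$, $m\gg0$ and all $i$,
\begin{equation}\label{eq:coh}
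\Hom_K(\tau^{-m}\N,\E[i])\simeq\Hom_K(\tau^{-m}\N,H^i(\E)).
\end{equation}
\end{lemma}

\begin{proof}
By Serre vanishing, the reduction of the perfect complex $\RHom(\tau^{-m}\N,\M)$ is concentrated in degree zero. This gives (1). For (2), lift sections which generate the twist of $\gr\M$ everywhere, respectively form a basis at the generic point, and apply Nakayama's lemma. Formula \eqref{eq:coh} follows from (1) and the truncation triangles of $\E$.
\end{proof}

\begin{lemma}\label{lem:growth}
Put $h_m(\F,\E)=\sum_j\dim_K\Hom_K(\F,\tau^m\E[j])$. As $m\to+\infty$, we have $h_m(\F,\E)=O(m^n)$. If $\rk\E=0$, then $h_m(\F,\E)=O(m^{n-1})$. If $\rk\E>0$ and $\N$ is a line bundle, then $h_m(\N,\E)\geq cm^n$ for some $c>0$ and all large $m$.
\end{lemma}

\begin{proof}
For the upper bounds, d\'evissage reduces us to modules without $\hbar$-torsion. By (b),
\[
h_m(\F,\E)\leq\sum_j\dim\Ext^j(\gr\F,\gr\E\otimes L^m).
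\]
For large $m$ the right side is a sum of Hilbert polynomials of sheaves supported on the support of $\gr\E$. The lower bound follows from Lemma \ref{lem:serre}.
\end{proof}

\begin{proposition}\label{prop:rank}
Let $X,Y$ be Fano manifolds with DQ-algebroids, and let $\Phi\colon\Dloc(\A_Y)\to\Dloc(\A_X)$ be an equivalence. Then $\dim X=\dim Y$, $\Phi\tau\simeq\tau\Phi$, and $\Phi$ preserves the rank.
\end{proposition}

\begin{proof}
An equivalence commutes with Serre functors, so $\Phi$ preserves the numbers $h_m$. By Lemma \ref{lem:growth}, the dimensions agree and $\Phi$ preserves objects of rank zero. Since the dimensions agree, $\Phi\tau\simeq\tau\Phi$.

Fix a line bundle $\N$ over $\A_Y$ and let $\E\in\Dloc(\A_Y)$. Lemma \ref{lem:serre} gives a morphism
\[
\bigoplus_i(\tau^{-m}\N)^{\oplus\rk H^i(\E)}[-i]\longrightarrow\E
\]
whose cone has rank zero. Applying $\Phi$, we obtain $\rk\Phi\E=\rk\E\cdot\rk\Phi\N$. Taking $\E$ such that $\Phi\E$ is a line bundle shows that $\rk\Phi\N=1$.
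\end{proof}

\section{Anticanonical algebras}\label{sec:algebras}

\subsection{Reflexive modules of rank one}

\begin{definition}
The \emph{anticanonical algebra} of a coherent module $\M$ is
\[
B(\M)=\bigoplus_{m\geq0}\Hom(\M,\tau^m\M),\qquad s\cdot t=\tau^m(t)\circ s\quad(s\in B(\M)_m).
\]
We put $B(\M)_K=B(\M)\otimes_\Ch K$.
\end{definition}

For a line bundle $\N$, Kodaira vanishing and (b) show that each $B(\N)_m$ is free and that $B(\N)/\hbar B(\N)=R(X)$.

Write $\M^*=\fHom(\M,\A_X)$. The functor $\M\mapsto\M^{**}$ preserves coherence and rank. It commutes with $\tau$, because $\tau$ is given by an invertible bimodule.

\begin{proposition}\label{prop:reflexive}
Let $\M$ be coherent of rank one and let $\I=\M^{**}$.
\begin{enumerate}
\item[(1)] Each $B(\I)_m$ is free, and $B(\I)/\hbar B(\I)$ is a graded subalgebra of $R(X)$.
\item[(2)] If this subalgebra is all of $R(X)$, then $B(\I)\simeq B(\N)$ for a line bundle $\N$ over $\A_X$.
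\end{enumerate}
\end{proposition}

\begin{proof}
(1) The dual module $\I$ has no $\hbar$-torsion, and $I=\I/\hbar\I$ embeds in the $\OO_X$-dual of $\M^*/\hbar\M^*$. So $I$ is torsion-free of rank one. As $X$ is normal, $\fEnd(I)=\OO_X$. The module $B(\I)_m$ is finitely generated and torsion-free, hence free, and its reduction embeds in $\Hom(I,I\otimes L^m)=H^0(X,L^m)$.

(2) We first show that $\fExt^1(\I,\I)$ has no $\hbar$-torsion. Since $L$ is ample, any germ of $\OO_X$ at a point $x$ has the form $\bar t/\bar s$, with $\bar s,\bar t\in R(X)_m$ and $\bar s(x)\neq0$. Lift these sections to $s,t\in B(\I)_m$. Near $x$, the morphism $s$ is invertible and $s^{-1}\circ t$ reduces to $\bar t/\bar s$. Therefore the first map in the exact sequence
\[
\fEnd(\I)\longrightarrow\fHom(\I,I)=\OO_X\longrightarrow\fExt^1(\I,\I)\stackrel{\hbar}{\longrightarrow}\fExt^1(\I,\I)
\]
is surjective, and the last one is injective.

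Next we show that $I$ is locally free in codimension two. Its non-free locus has codimension at least two. Suppose that it has a component $Z$ of codimension two. On an open set meeting $Z$, dualizing a presentation of $\M^*$ gives an exact sequence
\[
0\to\I\to\A_X^a\to\A_X^b\to\mathscr C\to0.
\]
Let $\mathscr T\subset\mathscr C$ be the $\hbar$-torsion, and let $x$ be a general closed point of $Z$. At $x$, the torsion-free sheaf $I$ has projective dimension one, and $\gr(\mathscr C/\mathscr T)$ has projective dimension at most two. A minimal free resolution of a module without $\hbar$-torsion reduces to a minimal free resolution. So $\I_x$ and $(\mathscr C/\mathscr T)_x$ have these same projective dimensions. Consequently
\[
N=\fExt^1(\I,\A_X)_x\simeq\fExt^3(\mathscr C,\A_X)_x
\]
is nonzero and embeds in $\fExt^3(\mathscr T,\A_X)_x$. In particular it is killed by a power of $\hbar$. Since $\I_x$ has projective dimension one,
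\[
\fExt^1(\I,\I)_x\simeq N\otimes_{\A_{X,x}}\I_x.
\]
This module is of $\hbar$-torsion, and it is nonzero by Nakayama's lemma. This contradicts the first step.

Thus $\I$ is a line bundle on an open set $U$ whose complement has codimension at least three. Extend $I|_U$ to a line bundle on $X$, and lift the extension to a line bundle $\N$ over $\A_X$. Since $H^1(U,\OO_U)=H^1(X,\OO_X)=0$, we have $\I|_U\simeq\N|_U$. The sheaf $\fHom(\N,\tau^m\N)$ is an inverse limit of iterated extensions of $L^m$, so it has the same sections on $U$ and on $X$. Restriction to $U$ therefore defines a homomorphism $B(\I)\to B(\N)$. Modulo $\hbar$ it is the identity of $R(X)$, so it is an isomorphism.
\end{proof}

\subsection{A Bondal--Orlov theorem}

\begin{theorem}\label{thm:BO}
Let $X$ and $Y$ be Fano manifolds with DQ-algebroids $\A_X$ and $\A_Y$, and fix a line bundle $\N_Y$ over $\A_Y$. The following are equivalent.
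\begin{enumerate}
\item[(1)] $\Dloc(\A_X)\simeq\Dloc(\A_Y)$ as $K$-linear triangulated categories.
\item[(2)] $\Mloc(\A_X)\simeq\Mloc(\A_Y)$ as $K$-linear abelian categories.
\item[(3)] $B(\N_X)_K\simeq B(\N_Y)_K$ as graded $K$-algebras, for some line bundle $\N_X$ over $\A_X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3). Let $\Phi\colon\Dloc(\A_Y)\to\Dloc(\A_X)$ be an equivalence. By Proposition \ref{prop:rank}, there is a unique $i$ for which $H^i(\Phi\N_Y)$ has nonzero rank, and this rank is one. The $K$-linear functor
\[
\Psi\colon\Dloc(\A_Y)\longrightarrow\Mloc(\A_X),\qquad\E\longmapsto H^i(\Phi\E)^{**}
\]
commutes with $\tau$. Setting $\I=\Psi\N_Y$, we obtain a homomorphism of graded algebras
\begin{equation}\label{eq:hom}
B(\N_Y)_K\longrightarrow B(\I)_K.
\end{equation}

This map is injective. Indeed, let $s$ be a nonzero homogeneous element. After multiplication by a power of $\hbar$, it lies in $B(\N_Y)$ and has nonzero reduction. It is then invertible on a dense open set, so its cone has rank zero. The cone of $\Phi s$ also has rank zero. Hence $\Psi s$ is an isomorphism on a dense open set once $\hbar$ is inverted, and in particular $\Psi s\neq0$.

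Together with Proposition \ref{prop:reflexive}(1), this gives
\[
\dim R(Y)_m\leq\operatorname{rank}_{\Ch}B(\I)_m\leq\dim R(X)_m
\]
for every $m$. The same argument applied to $\Phi^{-1}$ gives $\dim R(X)_m\leq\dim R(Y)_m$. So both inequalities are equalities. The first shows that \eqref{eq:hom} is an isomorphism, and the second allows us to apply Proposition \ref{prop:reflexive}(2).

(3)$\Rightarrow$(2). The category $\Mloc(\A_X)$ is Noetherian and has finite-dimensional morphism spaces. By Lemma \ref{lem:serre}, the pair $(\N_X,\tau)$ is ample in the sense of Artin and Zhang. By \cite[Theorem 4.5]{AZ}, $\Mloc(\A_X)$ is therefore the category of finitely generated graded $B(\N_X)_K$-modules modulo those of finite dimension. The same holds for $Y$.

(2)$\Rightarrow$(1). By Lemma \ref{lem:serre}, a morphism $\M\to\M'[j]$, with $j>0$ and $\M,\M'$ in the heart, vanishes after composition with a suitable epimorphism onto $\M$. By \cite[Proposition 3.1.16]{BBD}, $\Dloc(\A_X)$ is then the bounded derived category of its heart, and likewise for $Y$.
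\end{proof}

\section{Reconstruction of Poisson varieties}\label{sec:poisson}

\subsection{Hilbert points}\label{subsec:hilbert}

Let $(X,\pi)$ be a Poisson Fano manifold. Choose $r$ such that $L^r$ is very ample and its section ring is generated in degree one. Choose $d\geq3$ such that $X$ is cut out by forms of degree $d$ in the corresponding embedding. Put
\[
V=R(X)_r,\qquad Q=R(X)_{rd},\qquad W=\textstyle\bigwedge^3V\otimes V^{\otimes(d-3)}\subset V^{\otimes d},
\]
where $a\wedge b\wedge c$ is embedded as the alternating sum of the six permutations of $a\otimes b\otimes c$. Let $\mu\colon V^{\otimes d}\to Q$ be the multiplication. Define $\theta_\pi\colon W\to Q$ by
\begin{equation}\label{eq:theta}
\theta_\pi\bigl((a\wedge b\wedge c)\otimes u_4\otimes\dots\otimes u_d\bigr)=\bigl(a\{b,c\}+b\{c,a\}+c\{a,b\}\bigr)u_4\cdots u_d,
\end{equation}
with brackets computed in a local trivialization of $L^r$. The expression in parentheses equals $a^3\{b/a,c/a\}$ where $a\neq0$, so it does not depend on the trivialization. The ratios $b/a$ provide local coordinates. Hence the linear map $\pi\mapsto\theta_\pi$, defined on all bivectors, is injective, and the $\GL(V)\times\GL(Q)$-orbit of $(\mu,\theta_\pi)$ determines $(X,\pi)$.

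\begin{definition}
The pair $(X,\pi)$ is \emph{polystable} if, for all sufficiently divisible $r$ and all $d$ sufficiently large in terms of $r$, the $\SL(V)\times\SL(Q)$-orbit of $(\mu,\theta_\pi)$ is closed in
\[
\mathbb V=\Hom(V^{\otimes d},Q)\oplus\Hom(W,Q).
\]
The manifold $X$ is \emph{polystable} if $(X,0)$ is.
\end{definition}

Let $\GG$ be the Grassmannian of quotients of $V^{\otimes d}$ of dimension $\dim Q$, and let $x_0\in\GG$ be the point defined by $\mu$. It lies in the smaller Grassmannian of quotients of $\operatorname{Sym}^dV$, where it is the usual Hilbert point of $X$. The quotient of $\Hom(V^{\otimes d},Q)$ by $\SL(Q)$ is the Pl\"ucker cone of $\GG$. So polystability of $X$ is the usual asymptotic polystability of its Hilbert points.

Now let $\A_X$ induce $\pi$, let $\N$ be a line bundle over $\A_X$, and put $B=B(\N)$. Choose identifications $B_r\simeq V[[\hbar]]$ and $B_{rd}\simeq Q[[\hbar]]$ lifting the identity. The multiplication of $B$ gives a surjection $\mu_B\colon V^{\otimes d}[[\hbar]]\to Q[[\hbar]]$, and thus a point $x_B\in\GG(\Ch)$ lifting $x_0$.

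\begin{lemma}\label{lem:tangent}
The restriction of $\mu_B$ to $W$ is divisible by $\hbar$, and the point
\[
z_B=(\mu_B,\hbar^{-1}\mu_B|_W)\in\mathbb V[[\hbar]]
\]
reduces to $(\mu,\theta_\pi)$. In other words, the tangent vector of $x_B$, an element of $T_{x_0}\GG=\Hom(\ker\mu,Q)$, restricts to $\theta_\pi$ on $W$.
\end{lemma}

\begin{proof}
The sheaf of algebras $\bigoplus_{m\in\ZZ}\fHom(\N,\tau^m\N)$ is a flat deformation of $\bigoplus_{m\in\ZZ}L^m$, and its part of degree zero is locally $\A_X$. Its commutator therefore induces a Poisson bracket on $\bigoplus L^m$ extending $\pi$. The alternating sum of the six products of $a,b,c\in B_r$ is $a[b,c]+b[c,a]+c[a,b]$. After division by $\hbar$, this reduces to $\bar a^3\{\bar b/\bar a,\bar c/\bar a\}$.
\end{proof}

The next lemma is the usual separatedness of a quotient in geometric invariant theory.

\begin{lemma}\label{lem:separated}
Let $z,z'\in\mathbb V[[\hbar]]$ be conjugate under $(\GL(V)\times\GL(Q))(K)$. If their reductions $z_0,z_0'$ are nonzero and have closed $\SL(V)\times\SL(Q)$-orbits, then $z_0$ and $z_0'$ are conjugate under $\GL(V)\times\GL(Q)$.
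\end{lemma}

\begin{proof}
Over a finite extension of $K$, write $z'=c\,\gamma z$ with $c$ a scalar and $\gamma\in\SL(V)\times\SL(Q)$. Then $f(z')=c^{\deg f}f(z)$ for every homogeneous invariant $f$. Some invariant of positive degree is nonzero at $z_0$, so $c$ is integral. By symmetry $c$ is a unit. Let $c_0$ be its reduction. All invariants agree at $z_0'$ and $c_0z_0$, and invariants separate closed orbits.
\end{proof}

\subsection{Equivariance of the canonical quantization}

A \emph{parameter algebra} is a complete Noetherian local $\CC$-algebra with residue field $\CC$. The twisted quantization theorem of \cite{Ye} attaches to each Poisson deformation of $\OO_X$ over a parameter algebra $\Lambda$ an algebroid deformation of $\OO_X$ over $\Lambda$. The latter is defined up to an equivalence which is the identity on the reduction. This operation preserves first order brackets, and it commutes with homomorphisms of parameter algebras and with \'etale morphisms of varieties. We use no other property of it.

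The \emph{canonical quantization} $\A_{X,\pi}$ corresponds to $(\OO_X[[\hbar]],\hbar\pi)$. We normalize brackets so that it induces $\pi$. Let $B_\pi$ be the anticanonical algebra of the line bundle over $\A_{X,\pi}$ which lifts $\OO_X$.

Put $G=\Aut(X)$. This is the stabilizer of $x_0$ in $\PGL(V)$. Let $\mathfrak P\subset H^0(X,\bigwedge^2T_X)$ be the reduced cone of Poisson structures, and let $P$ be its linear span. Hats denote formal completions at $0$ or at $x_0$.

\begin{proposition}\label{prop:equivariant}
Assume that $G$ is reductive. There is a $G$-equivariant morphism of formal schemes $q\colon\widehat{\mathfrak P}\to\widehat\GG$ such that, for every $\pi\in\mathfrak P$, we have $q(\hbar\pi)=x_{B_\pi}$ for a suitable identification $(B_\pi)_r\simeq V[[\hbar]]$ lifting the identity.
\end{proposition}

\begin{proof}
We first extend the definition of $x_B$ to an algebroid deformation over any parameter algebra $\Lambda$. We work over its Artinian quotients and pass to the limit. Each $L^i$ has a lift $\LL_i$, unique up to isomorphism. For $i\leq j$, Kodaira vanishing shows that $\Hom(\LL_i,\LL_j)$ and $\Ext^n(\LL_j,\LL_{i-1})$ are free over $\Lambda$ and commute with base change. Choose isomorphisms $t_i\colon\Ext^n(\LL_i,\LL_{i-1})\to\Lambda$. Define
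\[
\sigma\colon\Hom(\LL_{i-1},\LL_{j-1})\longrightarrow\Hom(\LL_i,\LL_j)
\]
by requiring that
\[
t_i(e\circ\sigma(f))=t_j(f\circ e)\qquad\text{for all }e\in\Ext^n(\LL_j,\LL_{i-1}).
\]
Both pairings are perfect, since they are so on $X$ by Serre duality. Consider the map
\[
\Hom(\LL_0,\LL_r)^{\otimes d}\to\Hom(\LL_0,\LL_{rd}),\qquad f_1\otimes\dots\otimes f_d\mapsto\sigma^{(d-1)r}(f_d)\circ\dots\circ\sigma^r(f_2)\circ f_1.
\]
It reduces to a nonzero multiple of $\mu$, and changing the $t_i$ multiplies it by a unit. After lifting a basis of $V$, it defines a point of $\GG(\Lambda)$ above $x_0$. This point is well defined up to the group
\[
U(\Lambda)=\ker\bigl(\PGL(V)(\Lambda)\to\PGL(V)(\CC)\bigr).
\]
The construction commutes with base change and with automorphisms of $X$. For $\Lambda=\Ch$, we may take $\LL_i=\tau^i\LL_0$ and let the $t_i$ be the traces of the duality (c). Then $\sigma=\tau$ up to sign, by naturality, and we recover $x_B$.

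Now let $\Lambda$ be the complete local ring of $\mathfrak P$ at $0$, with maximal ideal $\mathfrak m$. Quantizing the tautological Poisson structure gives a point $x\in\GG(\Lambda)$. Let $G$ act simultaneously on $\Lambda$ and on $\GG$. Naturality of quantization shows that $G$ preserves the orbit $U(\Lambda)x$. It remains to find a fixed point in this orbit.

Let $x_j$ be the reduction of $x$ modulo $\mathfrak m^j$, and let $U_j=U(\Lambda/\mathfrak m^j)$, a unipotent algebraic group. The stabilizer of $x_j$ in $U_j\rtimes G$ surjects onto $G$ with unipotent kernel. By the existence and conjugacy of Levi subgroups \cite{Mo}, it contains a $U_j$-conjugate of $G$. So the closed subvariety
\[
F_j=\{u\in U_j : ux_j\text{ is fixed by }G\}
\]
is nonempty. An inverse sequence of nonempty varieties over the uncountable field $\CC$ has nonempty limit. Choose $u\in\varprojlim F_j$ and put $q=ux$.
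\end{proof}

\begin{lemma}\label{lem:series}
Let $\chi\colon\widehat P\to\widehat P$ be a $G$-equivariant formal map, and let $\gamma\in G(K)$. If $v$ and $\gamma v$ both belong to $\hbar P[[\hbar]]$, then $\chi(\gamma v)=\gamma\chi(v)$.
\end{lemma}

\begin{proof}
The homogeneous components $\chi_k$ are equivariant polynomial maps, so $\chi_k(\gamma v)=\gamma\chi_k(v)$. The series $\sum\chi_k$ converges $\hbar$-adically at both points, and the $K$-linear map $\gamma$ is continuous.
\end{proof}

\begin{proposition}\label{prop:closure}
Assume that $x_0$ is polystable. Let $\pi,\pi'\in\mathfrak P$, and let $B'$ be the anticanonical algebra of a line bundle over any DQ-algebroid on $X$ inducing $\pi'$. If $B'_K\simeq(B_\pi)_K$ as graded $K$-algebras, then $\pi'\in\overline{G\pi}$.
\end{proposition}

\begin{proof}
Put $H=\PGL(V)$. The orbit of $x_0$ is closed in an $H$-stable affine open set $\Omega\subset\GG$. In particular $G$ is reductive. After shrinking $\Omega$, Luna's slice theorem \cite{Lu} gives a smooth affine $G$-stable subvariety $S\ni x_0$, transverse to the orbit, such that $S/\!/G\to\Omega/\!/H$ is \'etale and
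\begin{equation}\label{eq:luna}
H\times^GS\simeq\Omega\times_{\Omega/\!/H}S/\!/G.
\end{equation}
Choose a $G$-stable complement $\mathfrak c$ to $\operatorname{Lie}G$ in $\operatorname{Lie}H$. The map $(\xi,s)\mapsto\exp(\xi)s$ is an equivariant isomorphism $\widehat{\mathfrak c}\times\widehat S\simeq\widehat\GG$. Let $p\colon\widehat\GG\to\widehat S$ be the resulting projection, and put
\[
y=p(q(\hbar\pi)),\qquad y'=p(x_{B'}).
\]
These points of $S(\Ch)$ reduce to $x_0$. By hypothesis $y'=\gamma y$ for some $\gamma\in H(K)$. So they have the same image in $\Omega/\!/H$. By \'etaleness they have the same image in $S/\!/G$. Then \eqref{eq:luna} gives $[\gamma,y]=[1,y']$ in $H\times^GS$, and hence $\gamma\in G(K)$.

Choose an equivariant linear retraction $\Hom(W,Q)\to P$ of the injection defined by \eqref{eq:theta}. Composing it with restriction to $W$ gives an equivariant map $\rho\colon T_{x_0}\GG\to P$. It vanishes on the tangent space of $Hx_0$, because every quotient in this orbit kills $W$. By reductivity there is an equivariant morphism $f\colon S\to P$ with $f(x_0)=0$ whose differential at $x_0$ is the restriction of $\rho$. Lemma \ref{lem:tangent} gives
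\[
f(y')=\hbar\pi'+O(\hbar^2),\qquad (f\circ p\circ q)(\hbar\varpi)=\hbar\varpi+O(\hbar^2)\quad(\varpi\in\mathfrak P).
\]
Thus the linear term of $f\circ p\circ q\colon\widehat{\mathfrak P}\to\widehat P$ is the inclusion. By reductivity again, its homogeneous components extend equivariantly to $P$. We obtain an equivariant automorphism $\psi$ of $\widehat P$, tangent to the identity, with
\[
f(y')=\gamma f(y)=\gamma\,\psi(\hbar\pi).
\]
Apply Lemma \ref{lem:series} to $\chi=\psi^{-1}$ and $v=\psi(\hbar\pi)$. It gives
\[
\gamma(\hbar\pi)=\psi^{-1}(f(y'))=\hbar\pi'+O(\hbar^2).
\]
So $\gamma\pi$ lies in $P[[\hbar]]$ and reduces to $\pi'$. Every polynomial vanishing on $G\pi$ therefore vanishes at $\pi'$.
\end{proof}

\subsection{The reconstruction theorem}

\begin{theorem}\label{thm:poisson}
Let $X$ and $Y$ be Fano manifolds with DQ-algebroids $\A_X$ and $\A_Y$, inducing the Poisson structures $\pi_X$ and $\pi_Y$. Assume one of the following.
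\begin{enumerate}
\item[(1)] The pairs $(X,\pi_X)$ and $(Y,\pi_Y)$ are polystable.
\item[(2)] The manifolds $X$ and $Y$ are polystable, and $\A_X$, $\A_Y$ are the canonical quantizations.
\end{enumerate}
If $\Dloc(\A_X)\simeq\Dloc(\A_Y)$, then $(X,\pi_X)\simeq(Y,\pi_Y)$.
\end{theorem}

\begin{proof}
Let $B$ be the anticanonical algebra of the lift of $\OO_Y$. By Theorem \ref{thm:BO}, $B_K\simeq B'_K$, where $B'=B(\N_X)$ for a line bundle $\N_X$ over $\A_X$. Choose $r$ and $d$ suitable for both manifolds. The spaces $V$ and $Q$ have the same dimensions for $X$ and for $Y$, and we identify them linearly. The points $z_B$ and $z_{B'}$ are then conjugate over $K$.

In case (1), Lemmas \ref{lem:tangent} and \ref{lem:separated} show that $(\mu_X,\theta_{\pi_X})$ and $(\mu_Y,\theta_{\pi_Y})$ are conjugate. This proves the theorem in this case.

In case (2), apply Lemma \ref{lem:separated} to $(\mu_B,0)$ and $(\mu_{B'},0)$. It gives $X\simeq Y$, and we identify the two manifolds. Since $B=B_{\pi_Y}$, Proposition \ref{prop:closure} gives $\pi_X\in\overline{G\pi_Y}$. Exchanging the roles of $X$ and $Y$ gives $\pi_Y\in\overline{G\pi_X}$. An orbit is open in its closure, so $G\pi_X=G\pi_Y$.
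\end{proof}

\begin{corollary}\label{cor:complete}
Let each of $X$ and $Y$ be a flag variety, or more generally a K\"ahler--Einstein Fano manifold whose connected automorphism group is trivial or semisimple. For arbitrary Poisson structures $\pi_X$ and $\pi_Y$, the categories $\Dloc(\A_{X,\pi_X})$ and $\Dloc(\A_{Y,\pi_Y})$ are equivalent if and only if $(X,\pi_X)\simeq(Y,\pi_Y)$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:poisson}(2) with Proposition \ref{prop:examples}. The converse is the naturality of the canonical quantization.
\end{proof}

\begin{remark}\label{rem:sharp}
For arbitrary DQ-algebroids, the hypothesis in (1) cannot be omitted. There are smooth families whose general fibre is a fixed flag variety and whose special fibre is a different Fano manifold \cite{PP}. After a finite base change, such a family and the constant family define commutative DQ-algebroids on non-isomorphic manifolds with the same generic fibre.

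Nor can one allow arbitrary algebroids in (2). Let $\mathfrak g$ be a nonabelian Lie algebra of dimension $n$. The relations $xy-yx=\hbar^a[x,y]$, for $a=1,2$, homogenize to two quantizations of $\PP^n$. They become isomorphic over $K$ by rescaling $\mathfrak g$, but only the first induces a nonzero Poisson structure.
\end{remark}

\section{Non-standard autoequivalences}\label{sec:spherical}

Every autoequivalence of the derived category of a Fano manifold preserves the standard t-structure up to shift \cite{BO}. This fails after quantization. The following theorem applies, for example, to $\PP^3$ with the extension of the linear Poisson structure of $\mathfrak{sl}_2^*$. For spherical twists on a commutative threefold with a full exceptional collection, see \cite{No}.

\begin{theorem}\label{thm:spherical}
Let $\A_X$ be a DQ-algebroid on a Fano threefold. Assume that $\pi_X$ vanishes at a point $x$ and that the Lie algebra $T_x^*X$ is $\mathfrak g=\mathfrak{sl}_2$. Then $\Dloc(\A_X)$ contains pairwise orthogonal spherical objects $\F_0,\F_1,\dots$ supported at $x$. Their twists $T_j$ generate a free abelian group of infinite rank. For every line bundle $\N$, the complex $T_0\N$ has nonzero cohomology in degrees $0$ and $2$.
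\end{theorem}

\begin{proof}
Write $\A_X$ near $x$ as a star-algebra, and let $A=(\widehat\OO_{X,x}[[\hbar]],\star)$. This is a complete local ring. Let $\mathfrak n$ be its maximal ideal. Since $\pi_X(x)=0$, the Lie bracket $\hbar^{-1}[-,-]$ maps $\mathfrak n^i\times\mathfrak n^j$ into $\mathfrak n^{i+j-1}$. The Lie algebra $\mathfrak n/\mathfrak n^2$ is a central extension of $\mathfrak g$ by $\CC\hbar$. Applying Whitehead's lemma successively to the quotients $\mathfrak n/\mathfrak n^j$, we lift $\mathfrak g$ to a Lie subalgebra of $\mathfrak n$.

Let $U_\hbar$ be the $\Ch$-algebra generated by $\mathfrak g$ with the relations $\xi\eta-\eta\xi=\hbar[\xi,\eta]$. We have obtained a homomorphism to $A$ from the completion of $U_\hbar$ at $(\mathfrak g,\hbar)$. It is an isomorphism modulo $\hbar$, hence an isomorphism.

Let $V_j$ be the irreducible representation of $\mathfrak g$ of dimension $j+1$. Let $\xi\in\mathfrak g$ act on $V_j[[\hbar]]$ by $\hbar\xi$. This action extends to $A$, and defines a module $\F_j$ supported at $x$, which is coherent by (a). The complexes $\RHom(\F_i,\F_j)$ computed over $A$, over $\A_{X,x}$ and over $U_\hbar$ are perfect over $\Ch$. The restriction maps from the first to the other two are isomorphisms modulo $\hbar$, by flatness of commutative completion, and so they are isomorphisms. As $U_\hbar\otimes_\Ch K\simeq U(\mathfrak g)\otimes_\CC K$, we find
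\[
\Hom_K(\F_i,\F_j[k])\simeq H^k\bigl(\mathfrak g,\Hom(V_i,V_j)\bigr)\otimes K=
\begin{cases}K&\text{if $i=j$ and $k\in\{0,3\}$,}\\0&\text{otherwise.}\end{cases}
\]
By Serre duality there is a nonzero morphism $\F_j\to\tau^{-1}\F_j$. After inverting $\hbar$, its source is simple and both modules have dimension $j+1$, so it is an isomorphism. Thus the $\F_j$ are spherical and pairwise orthogonal.

The category $\Dloc(\A_X)$ has a dg enhancement, so the twists
\[
T_j\E=\operatorname{Cone}\bigl(\RHom_K(\F_j,\E)\otimes_K\F_j\to\E\bigr)
\]
are commuting autoequivalences \cite{ST}. They are independent, because $T_j\F_j\simeq\F_j[-2]$ and $T_j\F_i\simeq\F_i$ for $i\neq j$. Finally, Serre duality gives $\RHom_K(\F_0,\N)\simeq K[-3]$. Hence $H^0(T_0\N)\simeq\N$ and $H^2(T_0\N)\simeq\F_0$.
\end{proof}

\appendix
\section{Polystable Fano manifolds}

The following proposition collects known results in the form used above.

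\begin{proposition}\label{prop:examples}
Flag varieties are polystable. So is every K\"ahler--Einstein Fano manifold $X$ for which $\Aut^0(X)$ is trivial or semisimple. If $X$ is polystable and $\Aut(X)$ is finite, then $(X,\pi)$ is polystable for every $\pi$.
\end{proposition}

\begin{proof}
For a flag variety, the stabilizer in $\SL(V)$ of the Pl\"ucker vector of $x_0$ acts irreducibly on $V$, by the Borel--Weil theorem. It lies in no proper parabolic subgroup, so the orbit of this vector is closed \cite[Corollary 5.1]{Ke}.

In the K\"ahler--Einstein case, the Chow point of $(X,L^r)$ is polystable for large $r$. This is due to Donaldson \cite{Do} when $\Aut(X)$ is finite. It follows from the theorem of Mabuchi \cite{Ma} when $\Aut^0(X)$ is semisimple, since his obstruction is a character of this group.

Fix such an $r$. We pass to Hilbert points by the Hilbert--Mumford criterion, with signs chosen so that semistability means nonnegative weights. For a one-parameter subgroup $\lambda$ of $\SL(V)$, the weight $w_\lambda(d)$ of the $d$-th Hilbert point is a polynomial in $d$, for $d$ beyond a bound independent of $\lambda$. Its top coefficient, that of $d^{n+1}$, is a positive multiple of the Chow weight, and so is nonnegative. If this coefficient vanishes, the limit of the cycle of $X$ under $\lambda$ is a translate of $X$. The limit scheme has the same Hilbert polynomial, so it is that translate. Then $w_\lambda$ vanishes identically, because $\Aut^0(X)$ has no nontrivial characters.

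On the cocharacters of a maximal torus, the coefficients of $w_\lambda$ are rational piecewise linear functions, and only finitely many such functions occur as the torus varies. Checking on the rays of a common fan, we see that each lower coefficient is bounded in absolute value by a fixed multiple of the top one. So for large $d$ we have $w_\lambda(d)\geq0$ for all $\lambda$, with equality only when the limit lies in the orbit of $X$. This is polystability.

Finally, if $X$ is polystable and $\Aut(X)$ is finite, the orbit map of $\mu$ is proper. Then the orbit map of $(\mu,\theta_\pi)$ is proper as well, and its image is closed.
\end{proof}

\end{document}
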